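# Dark energy correlations from inflation on all scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** A light, non-minimally coupled spectator field amplified in inflation can act as spatially correlated dark energy. Belgacem and Prokopec found that the stochastic correlators of this field disagree with quantum field theory on sub-Hubble scales, and that its stochastic 4-point functions appear to violate Wick's theorem. We resolve both problems. We show that every field theoretic correlator equals the stochastic one, averaged over independent random flights of its points inside the sound horizon, up to an error exponentially small in the number of e-foldings. This holds for any speed of sound $c_s\le1$, for the whole mass range of the model, and through the smooth radiation, matter and cosmological constant history. We obtain two-sided bounds on the error of the stochastic formalism and a closed form for the matter era correlator. The error is largest at coincidence, and at fixed infrared cutoff it vanishes only as $c_s^{\,s}$, with $s\simeq8|\xi|$ and $\xi$ the non-minimal coupling. The violation of Wick's theorem is traced to a growth factor missing from the evaluation of the noise. Finally, we bound the probability that the model accounts for the Hubble tension, previously estimated at up to 30%. For $\xi=-0.06$ and $c_s=1$ it is below $1.1\times10^{-4}$, unless gradients carry more than a tenth of the critical density.

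## 1 Introduction

The origin of cosmic acceleration has remained unknown since its discovery [3]. A cosmological constant fits most observations, but its size is unexplained, and local and global determinations of the Hubble parameter disagree [4]. One response is to let dark energy vary in space [5].

Such variations arise naturally if dark energy is a remnant of inflationary quantum fluctuations [6]. A light scalar with negative non-minimal coupling realizes this idea with a moderate number of e-foldings. Its energy density was computed in quantum field theory (QFT) in [7], and in Starobinsky's stochastic formalism [8] in [9]. Belgacem and Prokopec [2] used its stochastic correlators to argue that the Hubble tension can drop to about $1\sigma$. Supernova forecasts followed in [10].

In [1] the same authors tested the stochastic formalism against QFT, for a massless field and sudden transitions between epochs. They reported agreement at coincidence and on super-Hubble scales. Their plots showed a sub-Hubble mismatch in matter era, which they proposed to cure with a reduced speed of sound. They gave no formula or bound for this mismatch. They also left open why their 4-point equations violate Wick's theorem, and how large the Hubble tension probability is when $\Phi$, and not $\Phi^2$, is Gaussian.

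Several other works bear on these questions. Aoki and Iso [11] noted, for minimal coupling, that modes re-entering the horizon stop contributing to the variance. Cable and Rajantie [12] matched free stochastic and quantum correlators at long distances in de Sitter equilibrium. Briaud, Kawaguchi and Vennin [13] included the leading gradient corrections during inflation. Here gradients are needed to all orders, after inflation. We use position space Green's functions, as in [14], and the probabilistic representation of the wave equation due to Dalang, Mueller and Tribe, which has a precursor in work of Kac [15]. That representation is not new. Our contribution is to show that it links the stochastic formalism to QFT in this model, and to derive the consequences.

In Section 2 we recall the model and locate the origin of the violation of Wick's theorem. Section 3 contains the main result, eq. (3.8), followed by the error bounds and the closed form in matter era. In Section 4 we bound the Hubble tension probability, and in Section 5 we conclude. As in [1], the field evolves on a prescribed FLRW background. All quoted numbers are evaluations of the displayed formulas.

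## 2 The model and its stochastic correlators

The action is

$$
\boxed{S=-\frac12\int d^4x\sqrt{-g}\,\left[g^{\mu\nu}\partial_\mu\Phi\,\partial_\nu\Phi+(m^2+\xi R)\Phi^2\right]}\tag{2.1}
$$

with $-1/6<\xi<0$ and $m\le H_{\rm DE}\equiv H_0\sqrt{\Omega_\Lambda}$. Following [1], we allow a constant speed of sound $c_s\le1$. Let $\varphi(\eta,k)$ be the mode function, let primes denote derivatives with respect to conformal time $\eta$, and let $\mathcal H=a'/a$. Then $U=a\varphi$ obeys

$$
U''+\left[c_s^2k^2-W\right]U=0,\qquad W\equiv a^2\left[(1-6\xi)\frac R6-m^2\right].\tag{2.2}
$$

In de Sitter inflation we take the Chernikov–Tagirov–Bunch–Davies mode function

$$
\varphi=\sqrt{\frac{\pi}{4a^3H_I}}\,H^{(1)}_{\nu_I}\!\left(\frac{c_sk}{aH_I}\right),\qquad \nu_I^2=\frac94-12\xi-\frac{m^2}{H_I^2}.\tag{2.3}
$$

We define $s\equiv2\nu_I-3$, which lies in $(0,2)$ for $m^2<12|\xi|H_I^2$. For small coupling $s\simeq8|\xi|$, but we do not expand in $\xi$. The benchmark value $\xi=-0.06$ of [1] gives $s\simeq0.447$.

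### 2.1 The 2-point IR correlator

The stochastic field $\hat\phi$ contains the modes $k_0<k<\mu aH_I$. Here $\mu\le1$, and $k_0\equiv1/r_0$ is an infrared (IR) cutoff of order $aH_I$ at the start of inflation. Its mode function is the leading IR term of (2.3),

$$
\varphi_{\rm st}=-\frac{i}{\sqrt\pi}\,2^{\nu_I-1}\Gamma(\nu_I)\,H_I^{\nu_I-1/2}(c_sk)^{-\nu_I}a^{s/2},\tag{2.4}
$$

which solves the gradient-free equation exactly.

After inflation, the prescription of [1, 2, 9] drops both noise and gradients. The band is then frozen at $k_{\rm UV}=\mu\mathcal H_e$, where the subscript $e$ marks the end of inflation, and each mode evolves by (2.2) with $k=0$. The spectrum therefore keeps its shape,

$$
\frac{k^3|\varphi_{\rm st}|^2}{2\pi^2}=s\,\sigma_{\rm st}^2(\eta)\left(\frac{k_0}{k}\right)^{s},\qquad
\sigma_{\rm st}^2(\eta_e)=\frac{H_I^2\,\Gamma^2(\nu_I)}{\pi^3s\,c_s^3}\left(\frac{2\mathcal H_e}{c_sk_0}\right)^{s}.\tag{2.5}
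$$

The phase of $\varphi_{\rm st}$ is constant, so $\hat\phi$ behaves as a classical Gaussian field.

During inflation, count e-foldings $N$ from the time when $\mu aH_I=k_0$. The equal-time correlator is

$$
\Delta_{\rm st}(N,r)=s\,\sigma_{\rm st}^2\int_{k_0}^{k_0e^N}\frac{dk}{k}\left(\frac{k_0}{k}\right)^sj_0(kr),\qquad j_0(x)=\frac{\sin x}{x}.\tag{2.6}
$$

Write $\sigma_{\rm st}^2=n_0e^{sN}/s$, with $n_0$ constant. Differentiating (2.6) gives the stochastic equation

$$
(\partial_N-s)\Delta_{\rm st}=n(N,r)\equiv n_0\,j_0(k_0re^N).\tag{2.7}
$$

### 2.2 The 4-point IR correlators and Wick's theorem

By (2.4), the IR momentum is $\hat\pi=\frac s2a^3H_I\hat\phi$. The six 4-point functions of [1] are then all multiples of $\Delta_4\equiv\langle\hat\phi^2(\vec x_1)\hat\phi^2(\vec x_2)\rangle$, and the first of their equations reads $(\partial_N-2s)\Delta_4=n_4$.

The source $n_4$ is given as a momentum integral in eq. (13) of [2] and in Appendix A of [1]. That integral is of the form (2.6), so

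$$
n_4=2\,n(N,0)\,\Delta_{\rm st}(N,0)+4\,n(N,r)\,\Delta_{\rm st}(N,r).\tag{2.8}
$$

By (2.7) and the product rule, the unique solution vanishing at $N=0$ is

$$
\boxed{\Delta_4(N,r)=\Delta_{\rm st}^2(N,0)+2\Delta_{\rm st}^2(N,r).}\tag{2.9}
$$

This is Wick's theorem. The additional coupling between short and long modes conjectured in [1] is not needed.

The discrepancy arose when the source was evaluated. The expression used, eq. (A5) of [2], is $n_4=2n_0^2(1+2j_0)/s$. It amounts to replacing both factors $\Delta_{\rm st}$ in (2.8) by the constant $n_0/s$. In fact $\Delta_{\rm st}(N,0)=n_0(e^{sN}-1)/s$ grows.

To check that this explains the whole effect, adopt the approximation $j_0(x)\to\theta(1-x)$ of [1] and set $y=(r/r_0)^s$. For $r_0e^{-N}<r<r_0$, the second term of (2.8) contributes

$$
\frac{4n_0^2}{s}\int_0^{\ln(r_0/r)}dN'\,e^{2s(N-N')}\left(e^{sN'}-1\right)=2\sigma_{\rm st}^4(1-y)^2.\tag{2.10}
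$$

This is the Fokker–Planck result of [1]. Replacing the bracket by $1$ gives $2\sigma_{\rm st}^4(1-y^2)$ instead, and hence exactly the anomalous profile $3-2y^2$. The two expressions coincide at $y=0$ and $y=1$, which is why both limits came out right.

The leading $r$-dependence of $\Delta_4$ is therefore $(r/r_0)^s$. Forecasts based on $(r/r_0)^{2s}$ [1, 10] need to be revised.

## 3 From stochastic formalism to quantum field theory

We compare $\hat\phi$ with the quantum field $\hat\Phi$ in the same band $k_0<k<k_{\rm UV}$, evolved with the exact equation (2.2). Shorter modes decouple and do not affect the field averaged over astronomical distances.

Let $\tau=\eta-\eta_e$, and let $d\equiv c_s\tau$ be the comoving sound horizon. Our only assumption on the background is that $W$ is bounded on finite intervals and that

$$
W(\tau)\ge0\qquad\text{after inflation}.\tag{3.1}
$$

A Universe containing radiation, matter and a cosmological constant has $R\ge12H_{\rm DE}^2$. Hence (3.1) holds for all $\xi<0$ and $m\le H_{\rm DE}$. It also holds for a massless field whenever $R\ge0$, which covers the setting of [1].

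### 3.1 Mode functions and random flights

Let $S(\tau,k)$ and $C(\tau,k)$ solve (2.2) with $(S,S')=(0,1)$ and $(C,C')=(1,0)$ at $\tau=0$. We write $S_0$ and $C_0$ for their values at $k=0$. Treating $W$ as a source gives

$$
S(\tau,k)=\tau j_0(c_sk\tau)+\int_0^\tau d\tau'\,(\tau-\tau')\,j_0\big(c_sk(\tau-\tau')\big)\,W(\tau')\,S(\tau',k).
$$

Iterating, we find

$$
S(\tau,k)=\sum_{n=0}^\infty\ \int\limits_{0<\tau_1<\dots<\tau_n<\tau}\ \prod_{i=1}^nW(\tau_i)\,d\tau_i\ \prod_{i=0}^nt_i\,j_0(c_skt_i),\tag{3.2}
$$

where $t_i=\tau_{i+1}-\tau_i$, $\tau_0=0$ and $\tau_{n+1}=\tau$. The $n$-th term is bounded by $(\sup W)^n\tau^{2n+1}/(2n+1)!$, so the series converges absolutely.

By (3.1), the weights $S_0^{-1}\prod W(\tau_i)\,d\tau_i\prod t_i$ are non-negative. By (3.2) at $k=0$, they sum to one. They thus define a probability distribution for $n$ and the times $\tau_i$. Draw these, together with independent isotropic unit vectors $\vec e_0,\dots,\vec e_n$, and define

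$$
\vec Y=c_s\sum_{i=0}^nt_i\,\vec e_i,\qquad|\vec Y|\le d.
$$

This is the endpoint of a flight at speed $c_s$ that changes direction at the times $\tau_i$. We denote averages over flights by $\mathbb E$. The average of $e^{ic_st_i\vec k\cdot\vec e_i}$ over $\vec e_i$ is $j_0(c_skt_i)$, so (3.2) becomes

$$
T(\tau,k)\equiv\frac{S(\tau,k)}{S_0(\tau)}=\mathbb E\,e^{i\vec k\cdot\vec Y}.\tag{3.3}
$$

In particular, $T$ is real and $|T|\le1$. The series for $C$ is (3.2) with $t_0j_0(c_skt_0)$ replaced by $\cos(c_skt_0)$, so also $|C|\le C_0$.

Eq. (2.2) implies $(S_0^2T')'=-c_s^2k^2S_0^2T$. Its term of order $k^2$ gives the mean square displacement,

$$
\ell^2\equiv\mathbb E|\vec Y|^2=6c_s^2\int_0^\tau\frac{d\tau'}{S_0^2(\tau')}\int_0^{\tau'}d\tau''\,S_0^2(\tau'').\tag{3.4}
$$

We now match to inflation. At $\tau=0$, the function $U_{\rm st}=a\varphi_{\rm st}$ satisfies $U_{\rm st}'=\lambda U_{\rm st}$, with $\lambda=(\nu_I-\frac12)\mathcal H_e$. The small-argument expansion of (2.3) gives $U=(1+\delta_1)U_{\rm st}$ and $U'=(1+\delta_2)U_{\rm st}'$ at that time. Here $|\delta_{1,2}|\le K(k/k_{\rm UV})^2$, with $K$ depending only on $\nu_I$. At later times

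$$
\frac{\varphi}{\varphi_{\rm st}}-T=\frac{C-TC_0+\delta_1C+\delta_2\lambda S}{C_0+\lambda S_0},
$$

and therefore

$$
\left|\frac{\varphi}{\varphi_{\rm st}}-T\right|\le2\varepsilon+K\frac{k^2}{k_{\rm UV}^2},\qquad\varepsilon\equiv\frac{C_0}{\lambda S_0}.\tag{3.5}
$$

To bound $\varepsilon$, fix $\tau$ and consider $\chi=C_0-\lambda\varepsilon(\tau)S_0$ on $[0,\tau]$. It solves $\chi''=W\chi$ with $\chi(0)=1$ and $\chi(\tau)=0$. Integration by parts gives $\int_0^\tau(\chi'^2+W\chi^2)=\lambda\varepsilon$. Since $W\ge0$, $\chi$ minimizes this integral among functions with the same boundary values. After matter-radiation equality, the trial function $\max(0,1-\tau'/\tau_{\rm eq})$ gives

$$
\varepsilon\le\frac1{\mathcal H_e}\left(\frac1{\tau_{\rm eq}}+\int_0^{\tau_{\rm eq}}W\,d\tau'\right).\tag{3.6}
$$

For $N_R$ e-foldings of radiation domination, $\mathcal H_e\tau_{\rm eq}\sim e^{N_R}$ and $W=O(\mathcal H^2a/a_{\rm eq})$. Thus $\varepsilon=O(N_Re^{-N_R})$.

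Now insert (3.5) in the mode integral for $\langle\hat\Phi(\eta_1,\vec x_1)\hat\Phi(\eta_2,\vec x_2)\rangle$, and use

$$
s\int_{k_0}^{k_{\rm UV}}\frac{dk}{k}\left(\frac{k_0}{k}\right)^s\frac{k^2}{k_{\rm UV}^2}\le\frac{s}{2-s}\left(\frac{k_0}{k_{\rm UV}}\right)^s.
$$

Replacing $\varphi$ by $T\varphi_{\rm st}$ then changes the correlator by $O(\zeta)\,\sigma_{\rm st}(\eta_1)\sigma_{\rm st}(\eta_2)$, where

$$
\zeta\equiv\max_i\varepsilon(\tau_i)+(k_0/k_{\rm UV})^s.\tag{3.7}
$$

By (3.3), multiplying each mode by $T$ is the same as averaging the field over the shift $\vec x\to\vec x+\vec Y$. Both fields obey Wick's theorem, so the statement extends to any number of points:

$$
\boxed{\Big\langle\prod_{i=1}^n\hat\Phi(\eta_i,\vec x_i)\Big\rangle=\mathbb E\,\Big\langle\prod_{i=1}^n\hat\phi(\eta_i,\vec x_i+\vec Y_i)\Big\rangle+O(\zeta)\prod_{i=1}^n\sigma_{\rm st}(\eta_i).}\tag{3.8}
$$

The $\vec Y_i$ are independent flights of duration $\tau_i=\eta_i-\eta_e$. The constant in the error term depends only on $n$ and $s$, so the estimate is uniform in the positions and in $c_s$. For the benchmark coupling and $N_I\simeq60$ e-foldings of inflation, $\zeta\sim e^{-sN_I}\sim10^{-12}$ after equality.

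From now on we drop terms of order $\zeta$. This also allows us to send $k_{\rm UV}\to\infty$ in the field correlators.

### 3.2 The field 2-point function

Let $\vec Z=\vec Y_1-\vec Y_2$ for two independent flights of equal duration. Then $\mathbb E|\vec Z|^2=2\ell^2$ and $T^2j_0(kr)=\mathbb E\,j_0(k|\vec r+\vec Z|)$. The equal-time QFT correlator is

$$
\frac{\Delta(r)}{\sigma_{\rm st}^2}=s\int_{k_0}^\infty\frac{dk}{k}\left(\frac{k_0}{k}\right)^sT^2j_0(kr).\tag{3.9}
$$

We write $T^2j_0=1-(1-T^2j_0)$ and extend the integral of the bracket down to $k=0$. With

$$
\kappa_s\equiv s\int_0^\infty\frac{1-j_0(x)}{x^{1+s}}\,dx=\frac{\pi s}{2\,\Gamma(2+s)\sin(\pi s/2)},
$$

this gives

$$
\boxed{\frac{\Delta(r)}{\sigma_{\rm st}^2}=1-\kappa_sk_0^s\,\mathbb E|\vec r+\vec Z|^s+\mathcal R(r).}\tag{3.10}
$$

The remainder is the added part of the integral. Since $0\le1-j_0(x)\le x^2/6$, it satisfies

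$$
0\le\mathcal R(r)=s\int_0^{k_0}\frac{dk}{k}\left(\frac{k_0}{k}\right)^s\left[1-T^2j_0(kr)\right]\le\frac{s\,k_0^2(r^2+2\ell^2)}{6(2-s)}.\tag{3.11}
$$

The stochastic correlator is the special case $\vec Z=0$.

#### 3.2.1 Coincident correlator

The difference $\Delta_{\rm st}-\Delta$ is the integral (3.9) with $T^2$ replaced by $1-T^2\ge0$. Its modulus is therefore largest at $r=0$:

$$
\mathcal D\equiv\max_r\frac{|\Delta_{\rm st}(r)-\Delta(r)|}{\sigma_{\rm st}^2}=1-\frac{\Delta(0)}{\sigma_{\rm st}^2}=\kappa_sk_0^s\,\mathbb E|\vec Z|^s-\mathcal R(0).\tag{3.12}
$$

Jensen's inequality gives $\mathbb E|\vec Z|^s\le(2\ell^2)^{s/2}$. The function $|\vec x|^s$ is subharmonic and $\vec Y_2$ is isotropic, so $\mathbb E|\vec Z|^s\ge\mathbb E|\vec Y_1|^s$. The latter is at least $\ell^2d^{\,s-2}$, because $|\vec Y_1|\le d$. Hence

$$
\boxed{\kappa_s\frac{\ell^2}{d^2}(k_0d)^s-\frac{s\,k_0^2\ell^2}{3(2-s)}\ \le\ \mathcal D\ \le\ \kappa_s\left(2k_0^2\ell^2\right)^{s/2}.}\tag{3.13}
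$$

The stochastic formalism thus always overestimates the variance, and with it the dark energy density $m^2\langle\hat\Phi^2\rangle/2$. The agreement at coincidence reported in [1] was obtained with mode functions expanded at small $k$. It holds only in the limit $k_0d\to0$.

#### 3.2.2 Finite separations

The same two arguments give $r^s\le\mathbb E|\vec r+\vec Z|^s\le(r^2+2\ell^2)^{s/2}$. The remainders (3.11) of the two theories differ by at most $\mathcal R(0)$. Therefore

$$
\frac{|\Delta_{\rm st}(r)-\Delta(r)|}{\sigma_{\rm st}^2}\le s\kappa_s(k_0r)^s\frac{\ell^2}{r^2}+\frac{s\,k_0^2\ell^2}{3(2-s)}.\tag{3.14}
$$

By (3.4), the bounds (3.13) and (3.14) can be evaluated on any background from the homogeneous solution alone.

#### 3.2.3 Matter epoch

Take $m=0$ and a sudden transition to matter domination, as in [1]. Then $W=(\nu^2-\frac14)/\bar\tau^2$, where $\nu^2=\frac94-12\xi$ and $\bar\tau=2/\mathcal H=\tau+O(\tau_{\rm eq})$.

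We work in the limit $\tau_{\rm eq}/\tau\to0$ at fixed $kd$. The data at equality then tend to those of the $k=0$ mode. Only the growing solution $\sqrt{\bar\tau}J_\nu(c_sk\bar\tau)$ survives, so that

$$
T=\Gamma(\nu+1)\left(\frac{2}{kd}\right)^\nu J_\nu(kd).\tag{3.15}
$$

This is the Fourier transform of the density proportional to $(1-|\vec Y|^2/d^2)^{\nu-3/2}$ on the ball of radius $d$. It has $\ell^2=3d^2/(2\nu+2)$. Because $\vec Y/d$ is bounded, the averages in (3.10) converge in the same limit.

Define $F$ by $\kappa_s\mathbb E|\vec r+\vec Z|^s=d^sF(r/d)$, so that

$$
\boxed{\frac{\Delta(r)}{\sigma_{\rm st}^2}=1-(k_0d)^sF\!\left(\frac rd\right)+\mathcal R(r).}\tag{3.16}
$$

The function $F$ is computed in Appendix A. For $\rho\ge2$, where the two sound horizons do not overlap,

$$
F(\rho)=\kappa_s\,\rho^s\;{}_3F_2\!\left(-\tfrac s2,-\tfrac{s+1}2,\nu+\tfrac12;\ \nu+1,2\nu+1;\ \frac4{\rho^2}\right).\tag{3.17}
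$$

For $\rho\le2$, with $\beta\equiv\nu+s/2$,

$$
\begin{aligned}
F(\rho)={}&B\;{}_3F_2\!\left(-\tfrac s2,-\beta,-\nu-\beta;\ \tfrac32,\tfrac12-\beta;\ \frac{\rho^2}4\right)\\
&-B_1\left(\frac\rho2\right)^{2\beta+1}{}_3F_2\!\left(\tfrac12,\tfrac12+\nu,\tfrac12-\nu;\ \beta+\tfrac32,\beta+2;\ \frac{\rho^2}4\right).
\end{aligned}\tag{3.18}
$$

A limit is understood if $\beta+\frac12$ is an integer. The constants are

$$
B=\frac{4^\nu\,\Gamma^2(\nu+1)\,\Gamma(1-\frac s2)\,\Gamma(\beta+\frac12)}{\sqrt\pi\,\Gamma(\beta+1)\,\Gamma(\nu+\beta+1)},\qquad
B_1=\frac{s\,4^{\nu-1}\,\Gamma^2(\nu+1)\,\Gamma(-\beta-\frac12)}{\sqrt\pi\,\Gamma(\beta+2)}.\tag{3.19}
$$

Near the origin,

$$
F=B\left[1+\frac{s\beta(\nu+\beta)}{6(2\beta-1)}\,\rho^2+\dots\right],
$$

which is $0.83\,(1+0.18\rho^2+\dots)$ for $\xi=-0.06$. Inside the sound horizon, the stochastic cusp $r^s$ is replaced by a shallow parabola.

For large $k_0d$ it is better to return to (3.9). Using $|J_\nu|\le2^{-1/2}$ for $\nu\ge1$ [16, eq. 10.14.1], we obtain

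$$
\frac{\Delta(0)}{\sigma_{\rm st}^2}\le\frac{s\,\Gamma^2(\nu+1)}{2(s+2\nu)}\left(\frac2{k_0d}\right)^{2\nu}.\tag{3.20}
$$

The parameters used for the comparison in [1] correspond to $k_0=2H_0$ and $\tau=2/H_0$, so that $k_0d=4c_s$. For $c_s=1$ the right-hand side of (3.20) is below $0.014$. In that case the stochastic variance is too large by a factor of more than $70$.

#### 3.2.4 Dependence on the speed of sound

The flight $\vec Y$ is proportional to $c_s$. On any background obeying (3.1), and at fixed $k_0$, eq. (3.12) therefore gives

$$
\boxed{\mathcal D=A\,c_s^{\,s}+O(c_s^2),\qquad A>0.}\tag{3.21}
$$

Lowering $c_s$ does restore agreement, but very slowly. In the example above, $\mathcal D\simeq0.83\,(4c_s)^{0.447}$. This is still 20% at $c_s=0.01$, and 1% accuracy requires $c_s\simeq10^{-5}$.

Normalizing each correlator to its coincident value does not remove the error. By (3.14), it turns it into an overall factor $(1-\mathcal D)^{-1}$ at fixed $r\gg d$.

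One may instead hold $H_I$, $\xi$, $m$ and $\sigma_{\rm st}$ fixed, as in the dark energy matching of [1]. Then (2.5) gives $(k_0d)^s\propto c_s^{-3}$. Along that family, the leading term of $\mathcal D$ grows when $c_s$ is reduced.

## 4 Bounds on the Hubble tension probability

We use the definitions of Sections 5 and 6 of [1], with $a=1$ today. Let $\sigma^2=\Delta(0)$, let $z=\Phi/\sigma$, and impose $m^2\sigma^2/2=3M_P^2H_0^2\Omega_\Lambda$. The local Friedmann equation of [1] is

$$
h\equiv\frac{H^2}{H_0^2}=\frac{\Omega_C+\Omega_\Lambda z^2}{1+z^2/\alpha},\qquad 1\le\alpha\equiv\frac{m^2}{6|\xi|H_{\rm DE}^2}\le\frac1{6|\xi|},\tag{4.1}
$$

where $\Omega_C$ is fixed by $\langle h\rangle=1$.

Let $[\,\cdot\,]_i$ denote averages over concentric balls of radii $R_2=H_0^{-1}$ and $R_1\le R_2/4$. This includes both local radii used in [2]. The quantity of interest is

$$
P_H={\rm P}\big([h]_1>1+\delta\ \big|\ [h]_2<1\big),\qquad1+\delta=(74.03/67.4)^2\simeq1.2064.\tag{4.2}
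$$

We take $\Omega_\Lambda=0.7$. The argument below uses only that $z$ is a centered, homogeneous and isotropic Gaussian field of unit variance.

### 4.1 Range of the local Hubble rate

Set $f=(1+z^2/\alpha)^{-1}$, $w=z^2f$ and $p=\langle w\rangle\le1$. Imposing $\langle h\rangle=1$ in (4.1) gives

$$
h=1+b\,(w-p),\qquad b=\frac{\Omega_\Lambda-1/\alpha}{\langle f\rangle},\qquad\langle f\rangle=\sqrt{\frac{\pi\alpha}2}\,e^{\alpha/2}\,{\rm erfc}\sqrt{\frac\alpha2}.\tag{4.3}
$$

If $b\le0$, the maximum of $h$ is $1+(1-\alpha\Omega_\Lambda)(\langle f\rangle^{-1}-1)$. The average $\langle f\rangle$ increases with $\alpha$ and equals $0.6557$ at $\alpha=1$, so this maximum is below $1.158$. If $b>0$, then $h<\alpha\Omega_\Lambda$. The required local value is therefore never reached when $\alpha\Omega_\Lambda\le1+\delta$:

$$
\boxed{{\rm P}\big([h]_1>1+\delta\big)=0\qquad\text{for }1\le\alpha\le1.72.}\tag{4.4}
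$$

This holds for every correlator and every $c_s$. It includes the case $\alpha=1$ highlighted in [1, 2].

From now on $b>0$. In this range $b$ increases with $\alpha$ towards $\Omega_\Lambda$. Indeed, Jensen's inequality gives

$$
\frac{d\ln\langle f\rangle}{d\ln\alpha}=1-\frac{\langle f^2\rangle}{\langle f\rangle}\le1-\langle f\rangle\le\frac1{\alpha+1},
$$

which is smaller than $d\ln(\Omega_\Lambda-1/\alpha)/d\ln\alpha=1/(\alpha\Omega_\Lambda-1)$.

### 4.2 Gradient energy

The fraction of the critical density carried by gradients is

$$
\Omega_\nabla\equiv\frac{c_s^2\langle(\vec\nabla\Phi)^2\rangle}{6M_P^2H_0^2}.
$$

Eq. (4.1) was derived by dropping this term, so it presupposes $\Omega_\nabla\ll1$. With the matching condition for $\sigma$,

$$
u^2\equiv R_2^2\,\langle(\vec\nabla z)^2\rangle=\frac{m^2}{H_{\rm DE}^2}\,\frac{\Omega_\nabla}{c_s^2}\le\frac{\Omega_\nabla}{c_s^2}.\tag{4.5}
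$$

Every mode has $k\ge k_0$, so $u\ge k_0/H_0$. The example in Section 2.4 of [1] has $r_0=0.25H_0^{-1}$, $c_s=1$ and $m^2=0.36H_{\rm DE}^2$. It would require $\Omega_\nabla>44$, and is therefore inconsistent with the Friedmann equation.

### 4.3 Joint distribution of the local and global rates

Define $\bar z_i=[z]_i$ and $v_i=[z^2]_i-\bar z_i^2$, and let

$$
X=\bar z_1-\bar z_2,\qquad Q=v_1+\tfrac14v_2.
$$

In Fourier space, averaging over a ball multiplies each mode by $\Theta(kR)$, where $\Theta(x)=3j_1(x)/x$. Appendix B shows that $0\le1-\Theta(x)\le\min(x/4,\,x^2/10)$. It follows that $|\Theta(kR_1)-\Theta(kR_2)|\le kR_2/4$ and $1-\Theta^2(kR_i)\le k^2R_i^2/5$. Integrating against the spectrum of $z$ gives

$$
\langle X^2\rangle\le\frac{u^2}{16},\qquad\langle v_2\rangle\le\frac{u^2}5,\qquad\langle Q\rangle\le\frac{u^2}{80}+\frac{u^2}{20}=\frac{u^2}{16}.\tag{4.6}
$$

The derivatives of $w$ with respect to $z$ are

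$$
\frac{dw}{dz}=\frac{2z}{(1+z^2/\alpha)^2},\qquad\frac{d^2w}{dz^2}=\frac{2(1-3z^2/\alpha)}{(1+z^2/\alpha)^3}.
$$

The first is bounded in modulus by $\frac38\sqrt{3\alpha}$, and the second lies in $[-\frac12,2]$. Taylor's theorem around $\bar z_i$ then gives $[w]_1\le w(\bar z_1)+v_1$ and $[w]_2\ge w(\bar z_2)-v_2/4$. If both events in (4.2) occur, we thus have

$$
w(\bar z_1)+v_1>p+\delta/b,\qquad w(\bar z_2)<p+v_2/4.\tag{4.7}
$$

We use (4.7) in two ways. Subtracting the inequalities gives

$$
\delta/b<\tfrac38\sqrt{3\alpha}\,|X|+Q.\tag{4.8}
$$

Alternatively, $\sqrt w$ has Lipschitz constant $1$, so (4.7) implies $p+\delta/b<(\sqrt{p+Q}+|X|)^2$. With $p\le1$ and $b<\Omega_\Lambda$, this gives

$$
\delta/\Omega_\Lambda<Q+X^2+2|X|\sqrt{1+Q}.\tag{4.9}
$$

Let $\gamma_1$ be the positive root of $\gamma_1^2+\frac38\sqrt{3\alpha}\,\gamma_1=\delta/b$. Then (4.8) fails when $X^2,Q\le\gamma_1^2$, and (4.9) fails when $X^2,Q\le0.129^2$. The joint event therefore requires $X^2>\gamma^2$ or $Q>\gamma^2$, where

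$$
\gamma\equiv\max(\gamma_1,\,0.129).
$$

We now use a theorem of Székely and Bakirov [17]. If $G$ is a positive semidefinite quadratic form in centered Gaussian variables with $\langle G\rangle\le1$, then

$$
{\rm P}(G\ge t)\le{\rm erfc}\sqrt{t/2}\qquad\text{for }t\ge1.54.\tag{4.10}
$$

By (4.6), the joint probability is at most $2\,{\rm erfc}(2\sqrt2\,\gamma/u)$, provided $16\gamma^2/u^2\ge1.54$.

It remains to bound ${\rm P}([h]_2<1)$ from below. The function $w$ is increasing and concave in $z^2$, and it equals $p$ at $z_*^2=\langle z^2f\rangle/\langle f\rangle$. Hence $[z^2]_2<z_*^2$ implies $[h]_2<1$. Raising $\alpha$ multiplies the weight $f$ by an increasing function of $z^2$, so $z_*^2$ increases with $\alpha$. At $\alpha=1$ it exceeds $0.525$.

For $u\le1/2$ we have $\langle v_2\rangle\le0.05$, and $\bar z_2$ is Gaussian with variance at most one. Using (4.10) again,

$$
{\rm P}([h]_2<1)\ge{\rm P}(\bar z_2^2<0.4)-{\rm P}(v_2\ge0.125)\ge0.472-0.114>\tfrac13.
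$$

Dividing the two bounds, we conclude that

$$
\boxed{P_H\le6\,{\rm erfc}\!\left(\frac{2\sqrt2\,\gamma}{u}\right)\qquad\text{whenever}\qquad u=\frac{m}{H_{\rm DE}}\frac{\sqrt{\Omega_\nabla}}{c_s}\le\frac12.}\tag{4.11}
$$

If $16\gamma^2/u^2<1.54$, the right-hand side exceeds one, so no further condition is needed.

For $\xi\le-0.06$ one has $\alpha\le25/9$. At that endpoint $\langle f\rangle\simeq0.8007$, $b\simeq0.4246$ and $\gamma_1\simeq0.341$. Since $\gamma_1$ decreases with $\alpha$, we have $\gamma>0.34$ for all the remaining masses. Together with (4.4), this gives for every allowed mass

$$
\boxed{P_H<1.1\times10^{-4}\qquad\text{for}\quad\xi\le-0.06,\quad\Omega_\nabla\le0.1\,c_s^2.}\tag{4.12}
$$

For the same couplings, $P_H\ge4\%$ requires $u>1/2$, and hence $\Omega_\nabla>c_s^2/4$.

## 5 Conclusions and outlook

We have shown that, after inflation, the quantum field of this dark energy model is the stochastic field averaged over a random flight. Eq. (3.8) includes gradients to all orders and covers any number of spacetime points. It needs neither a massless field nor sudden transitions.

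This changes three conclusions of [1, 2]:

- The stochastic formalism is least accurate at coincidence. At fixed IR cutoff its error scales as $c_s^{\,s}$, so a moderately reduced speed of sound does not remove it.
- The stochastic 4-point equations respect Wick's theorem once the growth of their source is kept.
- For the benchmark coupling and $c_s=1$, the probability used to measure relief of the Hubble tension is very small whenever gradients are negligible in the Friedmann equation.

The results have two limitations. First, metric perturbations are neglected, although the field backreacts strongly in the last e-foldings. Section 4 accordingly bounds the proxy (4.2) of [1, 2], and not a light-cone observable. Second, the bound (4.11) says nothing when $c_s^2\ll\Omega_\nabla m^2/H_{\rm DE}^2$, so we neither establish nor exclude relief of the tension there for $\alpha>1.72$. Eq. (3.8) provides the unequal-time correlators needed to study that regime through luminosity distances.

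## Appendix A: The matter era profile

Write $T(x)$ for (3.15), with $x=kd$. By definition,

$$
F(\rho)=s\int_0^\infty\frac{dx}{x^{1+s}}\left[1-T^2(x)\,j_0(\rho x)\right].
$$

The Weber–Schafheitlin integral [16, eq. 10.22.57] and the duplication formula give, for $0<{\rm Re}\,q<2\nu+1$,

$$
M(q)\equiv\int_0^\infty x^{q-1}T^2\,dx=\frac{2^{2\nu-1}\Gamma^2(\nu+1)}{\sqrt\pi}\,\frac{\Gamma(\frac q2)\,\Gamma(\nu+\frac{1-q}2)}{\Gamma(\nu+1-\frac q2)\,\Gamma(2\nu+1-\frac q2)}.
$$

Its continuation to $-2<{\rm Re}\,q<0$ is the Mellin transform of $T^2-1$. Hence $F(0)=-sM(-s)=B$.

In $F(\rho)-B=s\int x^{-1-s}T^2\,[1-j_0(\rho x)]\,dx$ we insert

$$
1-j_0(y)=-\frac{\sqrt\pi}2\int\frac{dt}{2\pi i}\,\frac{\Gamma(t)}{\Gamma(\frac32-t)}\left(\frac{y^2}4\right)^{-t},
$$

along a vertical line with $-1<{\rm Re}\,t<-s/2$. Both integrals converge absolutely and can be exchanged. The result is

$$
F=B-s\,4^{\nu-1}\Gamma^2(\nu+1)\int\frac{dt}{2\pi i}\,\frac{\Gamma(t)\,\Gamma(-\frac s2-t)\,\Gamma(\beta+\frac12+t)}{\Gamma(\frac32-t)\,\Gamma(\beta+1+t)\,\Gamma(\nu+\beta+1+t)}\left(\frac{\rho^2}4\right)^{-t}.
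$$

Away from its poles, the ratio of gamma functions falls as $|t|^{-2\beta-3}$.

For $\rho\ge2$ we close the contour to the right. The pole at $t=0$ cancels $B$, and the poles at $t=n-s/2$, $n\ge0$, sum to (3.17).

For $\rho\le2$ we close it to the left. The constant $B$ and the poles at $t=-1,-2,\dots$ give the first line of (3.18). The poles at $t=-\beta-\frac12-n$, $n\ge0$, give the second.

As a check, treat $\nu$ and $s$ as independent and take $\nu=\frac12$, $s=1$. Then $\vec Y$ is uniform on a sphere, and $|\vec Z|/d$ has density $x/2$ on $[0,2]$. Elementary integration gives

$$
F=\frac\pi4\left(\frac43+\frac{\rho^2}3-\frac{\rho^3}{24}\right)\quad(\rho\le2),\qquad F=\frac\pi4\left(\rho+\frac2{3\rho}\right)\quad(\rho\ge2).
$$

The series (3.17) and (3.18) terminate in this case and reproduce both expressions.

## Appendix B: Bounds on the top-hat window

The window is $\Theta(x)=\frac34\int_{-1}^1(1-t^2)\cos(xt)\,dt$. The Taylor bounds on the cosine give

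$$
0\le1-\Theta\le\frac{x^2}{10},\qquad\frac{1-\Theta}{x}\le\frac x{10}-\frac{x^3}{280}+\frac{x^5}{15120}.
$$

The derivative of the last polynomial is a quadratic in $x^2$ with negative discriminant, so the polynomial is increasing. At $x=4.4$ it is below $0.245$.

For larger $x$, use $\Theta'=-3j_2/x$ and $\Theta=j_0+j_2$. At each extremum $\Theta=j_0(x)$. The first minimum, at $x\simeq5.763$, has $\Theta\simeq-0.086$. All later minima lie at $x>12$, where $|j_0|<1/12$. Thus $1-\Theta<1.1\le x/4$ for $x\ge4.4$.
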